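\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\ox}{\overline x}
\newcommand{\oy}{\overline y}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{\Large\bf Generic concentration on a single Dirac mass in models of selection and mutations, with thin or heavy-tailed mutation distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small mutation limit of a nonlocal reaction-diffusion equation for a phenotypically structured population which competes for one resource. The mutations are modeled by a laplacian, a thin-tailed kernel or a heavy-tailed kernel. One expects the density to concentrate on a single Dirac mass, driven by a canonical equation. This is false in general, and the known results rest on structural assumptions such as concavity or monotonicity.

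We prove that it is true generically, in every dimension and without such assumptions. For the laplacian and for thin tails, the growth rate is any smooth function which decreases with the population size. On any bounded time interval and for an open dense set of initial data, the limit is one Dirac mass, which jumps finitely many times and follows the canonical equation in between. For heavy tails, and for almost every growth rate in the sense of prevalence, there is a single dominant trait at all but countably many times, and it satisfies the canonical equation at almost every time.
\end{abstract}

\noindent\textbf{AMS Class. No:} 35B25, 35F21, 35K57, 49L25, 92D15

\section{Introduction}

\subsection{Model and motivation}

We consider the selection-mutation model
\begin{equation}\label{SM}
\e\p_t n_\e=\mathcal M_\e n_\e+n_\e R(x,I_\e(t)),\qquad I_\e(t)=\int_{\R^d}n_\e(t,x)\,dx .
\end{equation}
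The unknown $n_\e(t,x)$ is the density of individuals with trait $x\in\R^d$. Their growth rate $R$ decreases with the population size $I_\e$. The mutations have small effects, measured by $\e$, and $\mathcal M_\e n(x)$ is one of
\begin{align}
&\e^2\Delta n(x),\tag{M1}\\
&\int_{\R^d}\big(n(x+\e h)-n(x)\big)M(h)\,dh,\tag{M2}\\
&\int_0^\infty\!\!\int_{S^{d-1}}\big(n(x+(e^{\e k}-1)\nu)-n(x)\big)\frac{e^k\,dS\,dk}{|e^k-1|^{1+2\alpha}} .\tag{M3}
\end{align}
Here $M$ is an even probability density with $\int Me^{|h|^2}dh<\infty$, and $\alpha\in(0,1)$. The heavy-tailed model (M3) is a rescaling of the fractional laplacian, introduced by M\'el\'eard and Mirrahimi \cite{MM}.

The Hamilton-Jacobi approach to \eqref{SM} was proposed in \cite{DJMP}. It was justified for (M1) and (M2) in \cite{PB,BMP}, and for (M3) by Mirrahimi \cite{M}. Along subsequences, $(\e\log n_\e,I_\e)$ converges to a solution $(u,I)$ of
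\begin{equation}\label{HJ}
\p_t u=H(D_xu)+R(x,I(t)),\qquad \max_{x\in\R^d}u(t,x)=0,\qquad u(0,\cdot)=u^0,
\end{equation}
where $H(p)$ is respectively
$$
|p|^2,\qquad \int_{\R^d}(e^{p\cdot h}-1)M(h)\,dh,\qquad \int_0^\infty\!\!\int_{S^{d-1}}(e^{kp\cdot\nu}-1)\frac{e^k\,dS\,dk}{|e^k-1|^{1+2\alpha}} .
$$
For (M3) this means that $u$ is the smallest viscosity supersolution such that
\begin{equation}\label{log}
u(t,x+h)-u(t,x)\le 2\alpha\log(1+|h|)\qquad\text{for all }x,h\in\R^d .
\end{equation}
In all cases the limit of $n_\e(t,\cdot)$ is carried by the set of dominant traits
$$
Z(t)=\{x\in\R^d\,|\,u(t,x)=0\}.
$$

The purpose of the approach is to describe $Z(t)$. Since there is one resource, the competitive exclusion principle suggests that $Z(t)$ is one point $\ox(t)$. A formal computation then gives the canonical equation
\begin{equation}\label{can}
\dot{\ox}(t)=\big(-D_x^2u(t,\ox(t))\big)^{-1}D_xR(\ox(t),I(t)).
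\end{equation}

These properties are known under structural conditions. There is a single Dirac mass if $d=1$ and $R$ is monotone in $x$ \cite{PB,M}. If $R$ and $u^0$ are uniformly concave, then so is $u$ for (M1). In this framework Lorz, Mirrahimi and Perthame \cite{LMP} proved \eqref{can}, and the analysis was continued in \cite{MR,GMR}. A specific non-concave model with gene transfer is treated in \cite{GM}. Concavity excludes landscapes with several peaks, and it excludes jumps of the dominant trait, which do occur \cite{PB}. Without concavity, Calvez and Lam \cite{CL} proved uniqueness for \eqref{HJ} with a superlinear convex Hamiltonian, but this does not describe $Z(t)$. To our knowledge, neither the concentration on one point nor \eqref{can} has been established for general landscapes, and \eqref{can} has not been established for (M3).

One cannot hope for a result valid for all data. Even for smooth data and $d=1$, two dominant traits may coexist on a prescribed closed set of times, and there may be infinitely many jumps in finite time (Section \ref{sec:example}). We prove that the expected picture is the generic one.

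\subsection{Assumptions}

We fix $0<I_-<I_+$ and assume that
\begin{gather}
R\in C^\infty(\R^d\times[I_-,I_+]),\quad\text{$R$ and each of its derivatives are bounded},\label{as1}\\
\sup\p_IR<0,\qquad \inf_xR(x,I_-)>0>\sup_xR(x,I_+).\label{as2}
\end{gather}
Each trait then has a carrying capacity $\kappa(x)$, the smooth function defined by $R(x,\kappa(x))=0$. For the initial datum we assume that
\begin{gather}
u^0\text{ is locally Lipschitz},\qquad\max u^0=0,\qquad\lim_{|x|\to\infty}u^0(x)=-\infty,\label{as3}\\
\text{in the case (M3), $u^0$ satisfies \eqref{log}.}\label{as4}
\end{gather}
The last condition avoids an initial layer. Under these assumptions \eqref{HJ} has a unique solution, and $I$ is nondecreasing (Definition \ref{def:sol} and Proposition \ref{prop:wp}).

We perturb the data by an element $\phi$ of a separable Fr\'echet space $\cS$, in one of two ways.
\begin{itemize}
\item[(G1)] \emph{Perturbation of the initial datum.} The model is (M1) or (M2). We fix $R$ satisfying \eqref{as1}--\eqref{as2}, and $g\in C^\infty(\R^d)$ tending to $-\infty$ at infinity. The space $\cS$ is the Schwartz class on $\R^d$, and $u^0=g+\phi-\max(g+\phi)$.
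\item[(G2)] \emph{Perturbation of the growth rate.} The model is (M1), (M2) or (M3). We fix $R_0$ and $u^0$ satisfying \eqref{as1}--\eqref{as4}. The space $\cS$ is the Schwartz class on $\R^d\times[I_-,I_+]$, and $R=R_0+\phi$. We only consider the open set of $\phi$ for which \eqref{as2} holds.
\end{itemize}
A subset of $\cS$ is \emph{shy} if it lies in a universally measurable set all of whose translates are null for one Borel probability measure. Its complement is then \emph{prevalent}. This extends the notion of a Lebesgue null set: a countable union of shy sets is shy, and a prevalent set is dense \cite{Ch,HSY}.

\subsection{Main results and plan of the paper}

Our first result gives the complete dynamics for the laplacian and for thin tails.

\begin{theorem}\label{th:1}
Consider {\rm (G1)} and let $T>0$. There is an open, dense and prevalent set $\mathcal O_T\subset\cS$ with the following property. For $\phi\in\mathcal O_T$ there are finitely many times $0=T_0<T_1<\dots<T_N=T$ and curves $\ox_j\in C^\infty([T_{j-1},T_j];\R^d)$ such that:

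\noindent(i) $Z(0)=\{\ox_1(0)\}$. For $t\in(T_{j-1},T_j)$ we have $Z(t)=\{\ox_j(t)\}$ and $I(t)=\kappa(\ox_j(t))$.

\noindent(ii) For such $t$, the function $u$ is $C^\infty$ near $(t,\ox_j(t))$. The matrix $D_x^2u(t,\ox_j(t))$ is negative definite, uniformly in $t$, and $\ox_j$ solves \eqref{can}.

\noindent(iii) For $0<j<N$ we have $Z(T_j)=\{\ox_j(T_j),\ox_{j+1}(T_j)\}$ and $I(T_j^+)>I(T_j^-)$.
\end{theorem}

On the set $\mathcal O=\bigcap_{T\in\mathbb N}\mathcal O_T$, which is residual and prevalent, this description holds for all times. Our second result includes heavy tails and nonsmooth initial data.

\begin{theorem}\label{th:2}
Consider {\rm (G2)}. There is a shy set $\mathcal N\subset\cS$ such that the following holds for $\phi\notin\mathcal N$ and for any choice of $\ox(t)\in Z(t)$.

\noindent(i) At every continuity point $t>0$ of $I$, hence outside a countable set, $Z(t)=\{\ox(t)\}$, $I(t)=\kappa(\ox(t))$, and $\ox$ is continuous.

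\noindent(ii) For a.e.\ $t>0$, one of the following holds. Either $\ox$ is constant near $t$ and $D_xR(\ox(t),I(t))=0$. Or $u(t,\cdot)$ is twice differentiable at $\ox(t)$ with negative definite Hessian, $\ox$ is differentiable at $t$, and \eqref{can} holds.
\end{theorem}

Second derivatives are meant here in the sense of Alexandrov, recalled in Section \ref{sec:reg}. For (M3) we do not prove that the jumps are finitely many, nor that $\ox$ is absolutely continuous between them. Both theorems identify the limit of the density.

\begin{theorem}\label{th:3}
Let $(R,u^0)$ be given by $\phi\in\mathcal O$ in {\rm (G1)}, or by $\phi\notin\mathcal N$ in {\rm (G2)}. Let $n_\e$ solve \eqref{SM} with $\e\log n_\e(0,\cdot)\to u^0$, under the hypotheses of the convergence theorems \cite[Theorems 1.1 and 1.2]{BMP} for {\rm (M1)} and {\rm (M2)}, or \cite[Theorem 1.1]{M} for {\rm (M3)}. Then, as $\e\to0$, the whole family $n_\e$ converges weakly in the sense of measures to
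$$
n(t,x)=I(t)\,\delta(x-\ox(t)),
$$
where $\ox(t)$ is, for a.e.\ $t$, the only point of $Z(t)$.
\end{theorem}

If $I$ were a given smooth function, or if $R=r(x)-I$, Theorem \ref{th:1} would be a transversality statement of classical type on the maxima of a one-parameter family of functions. In general, $I$ reacts to a perturbation by an amount of the same order as the perturbation. This reaction is not known to be differentiable, and a priori $I$ may have infinitely many discontinuities. We deal with it by three observations.

First, the reaction is bounded by the uniform norm of the perturbation. This is a quantitative form of the uniqueness argument of \cite{CL}. The derivatives of the data at a point can therefore be changed with a negligible reaction. Second, an energy decreases along characteristics, so that a given initial trait cannot be the ancestor of dominant traits at two times between which $I$ has increased. This provides perturbations which leave $I$ unchanged until shortly before a prescribed time. Third, over a short time the reaction has essentially the same sign for all traits, so it cannot cancel an advantage given to one of two competitors.

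The third order condition used in Section \ref{sec:th1}, and its perturbation by polynomials, appear for optimal control problems without feedback in the work of Bressan, Mazzola and Nguyen \cite{BMN}. For kernels with exponential tails, a variational formula of the kind used below, without jumps, was obtained by Jeddi \cite{J}.

Section \ref{sec:reg} contains estimates on the limit problem. In Section \ref{sec:res} we prove the main exclusion property. Theorems \ref{th:1}, \ref{th:2} and \ref{th:3} are proved in Sections \ref{sec:th1}, \ref{sec:th2} and \ref{sec:th3}. Section \ref{sec:example} shows that neither the exceptional data nor the jumps can be removed. The letters $C$ and $c$ stand for positive constants whose values may vary.

\section{Regularity and stability estimates}\label{sec:reg}

Let $K$ bound $R$ and its derivatives up to order two, with $\p_IR\le-1/K$. It can be chosen locally uniformly in $\phi$.

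In the three models $H$ is even, lower semicontinuous and $H(0)=0$. It is smooth, with $D^2H\ge D^2H(0)>0$, in the interior of its domain. This interior is $\R^d$ for (M1) and (M2), and $B_{2\alpha}(0)$ for (M3). Hence the Legendre transform $L=H^*$ is even and convex, has a Lipschitz gradient, and is positive except for $L(0)=0$.

A \emph{path} is a Lipschitz curve for (M1) and (M2). For (M3) it is a right-continuous, piecewise Lipschitz curve with finitely many jumps. We set
$$
W_{s,t}(\gamma)=\int_s^t\big[R(\gamma,I)-L(\dot\gamma)\big]d\sigma-\sum_{s<\sigma\le t}2\alpha\log\big(1+|\gamma(\sigma)-\gamma(\sigma^-)|\big),
$$
the sum being absent for (M1) and (M2), and
\begin{equation}\label{var}
u(t,x)=\sup\big\{u^0(\gamma(0))+W_{0,t}(\gamma)\ \big|\ \gamma(t)=x\big\}.
\end{equation}

\begin{definition}\label{def:sol}
A solution of \eqref{HJ}, on $[0,T]$ or on $[0,\infty)$, is a pair $(u,I)$ such that $I$ takes values in $[I_-,I_+]$ and has bounded variation on bounded intervals, $u$ is given by \eqref{var}, and $\max u(t,\cdot)=0$ for all $t$.
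\end{definition}

We check in Section \ref{sec:th3} that the limits of \eqref{SM} are solutions in this sense. We start with some properties of \eqref{var} which hold for any measurable $I$. For $s<t$,
\begin{equation}\label{dpp}
u(t,x)=\sup_{\gamma(t)=x}\big\{u(s,\gamma(s))+W_{s,t}(\gamma)\big\}\ \ge\ u(s,x)+\int_s^tR(x,I)\,d\sigma .
\end{equation}
The function $u$ is continuous, and tends to $-\infty$ as $|x|\to\infty$, locally uniformly in $t$. For (M1) and (M2) this is classical \cite{CS}. For (M3), a final jump gives \eqref{log}. Moreover $L(v)\ge2\alpha\lambda|v|-C_\lambda$ for $0<\lambda<1$, so a path from $y$ to $x$ has $W_{s,t}\le(K+C_\lambda)(t-s)-2\alpha\lambda\log(1+|x-y|)$. This gives the decay, and also
$$
u(t,x)\le\lambda u(s,x)+(1-\lambda)\max u(s,\cdot)+(K+C_\lambda)(t-s).
$$
Together with \eqref{dpp}, this proves continuity in time.

Adding $\pm\sigma h/t$ to the paths shows that $u(t,\cdot)$ is semiconvex with constant $C(t+1/t)$. Hence, if $p$ is a subgradient of $u(t,\cdot)$ at $x$ and $\ox$ is a maximum point, then locally uniformly in $t>0$
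\begin{equation}\label{sc}
|p|^2\le C\big(u(t,\ox)-u(t,x)\big)\le C'|x-\ox|^2 .
\end{equation}
A semiconvex function $f$ is called twice differentiable at $y$ if $Df(y')=Df(y)+D^2f(y)(y'-y)+o(|y'-y|)$ as $y'\to y$ along the points where $Df$ exists. The matrix $D^2f(y)$ is then symmetric and gives a second order expansion of $f$. By Alexandrov's theorem this holds at a.e.\ $y$ \cite[Chapter 13]{RW}.

The next lemma shows that large mutations play no role near the dominant traits over short times.

\begin{lemma}\label{lem:opt}
There is $\delta_0\in(0,1]$, depending only on $K$ and on the model, with the following property. Let $I$ be measurable, let $0\le s<t\le s+\delta_0$, and let $x$ be a maximum point of $u(t,\cdot)$, or be close enough to one. Then the supremum in \eqref{dpp} is attained by a path without jumps such that $|\dot\gamma|\le1$. This path is a characteristic:
\begin{equation}\label{char}
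\dot\gamma=-DH(p),\qquad\dot p=D_xR(\gamma,I).
\end{equation}
Moreover $p(t)$ is a subgradient of $u(t,\cdot)$ at $x$, and
\begin{equation}\label{touch}
u(s,\gamma(s)+h)\le u(s,\gamma(s))+p(s)\cdot h+\frac{C|h|^2}{t-s}\qquad\text{for all }h\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
Given a path, keep its starting point, delete its jumps, and replace its velocity by $0$ where $|\dot\gamma|>1$. Let $l$ be the total length which has been removed. Since $L(v)\ge c|v|$ for $|v|\ge1$, the mutation terms in $W_{s,t}$ increase by at least $2c_0\min(1,l)$, for some $c_0>0$. The term $\int R$ decreases by at most $2K\delta_0\min(1,l)$. We require $2K\delta_0\le c_0$, and also $2K\delta_0\le\alpha$ for (M3).

Apply this to a maximizing sequence. Its starting points are bounded, so a subsequence of the new paths converges uniformly to a $1$-Lipschitz path $\gamma$, which ends at some $x'$. By convexity of $L$,
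$$
u(t,x')\ge u(s,\gamma(s))+W_{s,t}(\gamma)\ge u(t,x)+c_0\min(1,|x'-x|).
$$
Let $\beta=\max u(t,\cdot)-u(t,x)$. For small $\beta$ we get $|x'-x|\le\beta/c_0$. Semiconvexity and \eqref{sc} at $x'$ then give $u(t,x')-u(t,x)\le C\sqrt\beta\,|x'-x|$. Thus $x'=x$ if $\beta$ is small, and $\gamma$ is optimal among all paths.

The Euler-Lagrange equation says that $p=-DL(\dot\gamma)$ solves $\dot p=D_xR$. Affine variations which move one endpoint give the last two assertions. Finally $|p|\le|p(t)|+K\delta_0$, so $p$ stays in the interior of the domain of $H$, and $\dot\gamma=-DH(p)$.
\end{proof}

Let $(u,I)$ be a solution and $x\in Z(t)$. The \emph{lineage} of $x$ is the solution of \eqref{char} with $(\gamma,p)(t)=(x,0)$. By Lemma \ref{lem:opt}, it is optimal and $1$-Lipschitz on $[s,t]$ whenever $t-s\le\delta_0$.

In the setting (G1), $L$ is superlinear. By Tonelli's theorem and the Euler-Lagrange equation, the supremum in \eqref{var} is then always attained by a characteristic with $p(0)=Du^0(\gamma(0))$, and $p(t)$ is a subgradient of $u(t,\cdot)$. So lineages are optimal on all of $[0,t]$, with $|p|\le Kt$. We call $\gamma(0)$ the \emph{ancestor} of $x$, and we write $Y(t)$ for the set of ancestors of the points of $Z(t)$. Distinct points of $Z(t)$ have distinct ancestors.

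We next compare two solutions $(u,I)$ and $(u',I')$, with possibly different data, from a time $t_0$ on. Primes always refer to the second solution. For $s>t_0$ we set
\begin{gather*}
A_s(\gamma)=u(t_0,\gamma(t_0))+W_{t_0,s}(\gamma)\le0,\qquad J(s)=\int_{t_0}^s(I'-I)\,d\sigma,\\
F_s(\gamma)=(u'-u)(t_0,\gamma(t_0))+\int_{t_0}^s(R'-R)(\gamma,I)\,d\sigma .
\end{gather*}
Thus $F$ is the direct effect of the change of data, and $J$ measures the reaction. For a Lipschitz path, let $\omega=-\int_0^1\p_IR'(\gamma,I+\lambda(I'-I))\,d\lambda$. An integration by parts, as in \cite{CL}, gives
\begin{equation}\label{id}
A'_s(\gamma)-A_s(\gamma)=F_s(\gamma)-\int_{t_0}^s\omega\,dJ=F_s(\gamma)-\omega(s^-)J(s)+\int_{(t_0,s)}J\,d\omega,
\end{equation}
where
\begin{equation}\label{om}
K^{-1}\le\omega\le K,\qquad|d\omega|\le K\big(|\dot\gamma|\,d\sigma+|dI|+|dI'|\big).
\end{equation}

\begin{lemma}\label{lem:stab}
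Assume that $t_1-t_0\le\delta_0$, or that $t_0=0$ in the setting {\rm (G1)}. Assume that $|F_s(\gamma)|\le b$ for all $s\in(t_0,t_1]$ and all lineages $\gamma$ of points of $Z(s)$ or of $Z'(s)$. Then $|J|\le Cb$ on $[t_0,t_1]$. The constant depends only on the model, on $K$, and on bounds for $t_1-t_0$ and for the variations of $I$ and $I'$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{id} is nonpositive for a lineage of the first solution, and nonnegative for a lineage of the second. With a bound $v$ on their speeds and $d\mu=v\,d\sigma+|dI|+|dI'|$, we obtain
$$
|J(s)|\le Kb+K^2\int_{(t_0,s)}|J|\,d\mu .
$$
Gronwall's lemma for measures gives $|J(s)|\le Kb\exp\big(K^2\mu((t_0,s))\big)$.
\end{proof}

\begin{prop}\label{prop:wp}
Assume \eqref{as1}--\eqref{as4}. Then \eqref{HJ} has a unique solution on every $[0,T]$, and $I$ is nondecreasing. If $\phi_k\to\phi$ in {\rm (G1)} or {\rm (G2)}, then $I_k\to I$ at the continuity points of $I$, and $u_k\to u$ uniformly on $[0,T]\times\R^d$.
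\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:stab} with $b=0$, on successive intervals of length $\delta_0$.

For existence, let $I_-=\ell_0<\dots<\ell_N=I_+$ be a subdivision of step $h$. We construct a step function $I^h$, and write $m(t)$ for the maximum of the corresponding function \eqref{var}. Set $s_0=0$. Once $I^h$ is defined on $(0,s_j)$, give it the value $\ell_j$ until the time $s_{j+1}=\inf\{t>s_j\,|\,m(t)>0\}$. By \eqref{as2}, $s_1=0$.

Suppose that $s_{j+1}<\infty$, so that $m(s_{j+1})=0$. If the value $\ell_j$ were kept, there would be times $t\downarrow s_{j+1}$ with $m(t)>0$. The paths of Lemma \ref{lem:opt} which reach these maxima satisfy $\int_{s_{j+1}}^tR(\gamma,\ell_j)>0$. In the limit we find $x$ with $u(s_{j+1},x)=0$ and $R(x,\ell_j)\ge0$. Hence $j<N$ and, by \eqref{dpp}, $m(t)\ge-Kh(t-s_{j+1})$ on the next interval. Therefore $I^h$ is defined for all times, it is nondecreasing, and $-Kht\le m(t)\le0$. Helly's theorem gives a solution as $h\to0$. Helly's theorem and uniqueness also give the last assertion.
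\end{proof}

It follows that $Z(t)$ is locally bounded and has a closed graph as a function of $(\phi,t)$. In (G1) the ancestor of $x\in Z(t)$ is continuous in $(\phi,t,x)$, so the same holds for $Y(t)$. We refer to this as upper semicontinuity.

\begin{lemma}\label{lem:level}
Let $x\in Z(t)$.

\noindent(i) We have $\kappa(x)\le I(t^+)$ and, if $t>0$, $\kappa(x)\ge I(t^-)$.

\noindent(ii) If $I\equiv\kappa(x)$ on $(t_1,t)$, with $t_1<t$, then $D_xR(x,\kappa(x))=0$ and $x\in Z(s)$ for all $s\in[t_1,t]$.
\end{lemma}

\begin{proof}
(i) The inequality in \eqref{dpp} gives $R(x,I(t^+))\le0$. For $t-\delta_0\le s<t$, the lineage of $x$ satisfies
\begin{equation}\label{pos}
0\le-u(s,\gamma(s))=\int_s^t\big[R(\gamma,I)-L(\dot\gamma)\big]d\sigma .
\end{equation}
Letting $s\uparrow t$ we get $R(x,I(t^-))\ge0$.

(ii) Let $s=\max(t_1,t-\delta_0)$. On $(s,t)$ the energy $H(p)+R(\gamma,I)$ is constant, equal to $0$. The integrand in \eqref{pos} is thus $-H(p)-L(\dot\gamma)$, which forces $p\equiv0$ and $\gamma\equiv x$. This proves the claim on $[s,t]$, and we iterate.
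\end{proof}

For $t>0$ we call $x\in Z(t)$ a \emph{resident} if $\kappa(x)=I(t^-)$, and an \emph{invader} if $\kappa(x)>I(t^-)$. We call $t>0$ \emph{active} if $I$ is constant on no interval $(s,t)$. The last lemma provides perturbations which do not affect the past.

\begin{lemma}\label{lem:past}
(i) In {\rm (G1)}, if the ancestor of $x\in Z(t)$ belongs to $Y(s)$ for some $s<t$, then $I\equiv\kappa(x)$ on $(s,t)$.

\noindent(ii) In {\rm (G1)}, let $\tau>0$ and $\phi'=\phi+\psi$, where $\psi\ge0$ vanishes on $Y'(s)$ for all $s\in[0,\tau)$. Then $u'(0,\cdot)=u(0,\cdot)+\psi$, and $I'=I$ on $(0,\tau)$.

\noindent(iii) In {\rm (G2)}, let $t^*$ be active for $\phi^*$, and let $t_0\in(0,t^*)$ be a continuity point of $I^*$. There is a smooth $\theta\ge0$ on $[I_-,I_+]$ such that, for $(\phi,t)$ near $(\phi^*,t^*)$, we have $\int_{t_0}^t\theta(I)\,d\sigma\ge c>0$, and adding a function $\psi(x)\theta(I)$ to $R$ does not change the solution on $[0,t_0]$.
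\end{lemma}

\begin{proof}
(i) Along the characteristic issued from this ancestor, $p(s)=p(t)=0$. The energy $E=H(p)+R(\gamma,I)$ varies only through $I$, so
$$
E(t^-)\le E(s^+)-K^{-1}\big(I(t^-)-I(s^+)\big).
$$
By Lemma \ref{lem:level}(i), $E(s^+)\le0\le E(t^-)$. Hence $I(s^+)=I(t^-)$ and $R(x,I(t^-))=0$.

(ii) Since $\psi=0$ on $Y'(0)$, we have $\max(g+\phi)=\max(g+\phi')$. Consider \eqref{var} with the datum $u(0,\cdot)$ and the function $I'$. The result lies below $u'$. For $s<\tau$ it vanishes on $Z'(s)$, as the lineages of the second solution show. It is thus a solution on $[0,\tau]$, and we conclude by uniqueness.

(iii) Take $\ell\in(I^*(t_0),I^*(t^{*-}))$, and $\theta$ equal to zero on $[I_-,\ell]$ and positive on $(\ell,I_+]$. By Proposition \ref{prop:wp}, the lower bound holds and $I<\ell$ on $(0,t_0)$. We conclude again by uniqueness.
\end{proof}

\section{Generic uniqueness of the resident trait}\label{sec:res}

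The following result is the common part of Theorems \ref{th:1} and \ref{th:2}.

\begin{prop}\label{prop:res}
In {\rm (G1)} and in {\rm (G2)}, the set of $\phi$ for which there are two distinct residents at some active time is shy.
\end{prop}

We will use repeatedly a \emph{localization principle}. Let $\cB\subset\cS\times\R^m$ be a Borel set. Suppose that each point of $\cB$ has an open neighborhood $\cU$, and a finite-dimensional subspace $V\subset\cS$, such that the projection of $\cB\cap\cU$ on $\cS$ meets every translate of $V$ in a Lebesgue null set. Then the projection of $\cB$ is shy. Indeed, the projection of $\cB\cap\cU$ is analytic, hence universally measurable. A Gaussian measure on $V$ shows that it is shy, and countably many sets $\cU$ cover $\cB$. The sets $\cB$ used below are Borel, because $Z$ and $Y$ have closed graphs and $I(t^\pm)$ are pointwise limits of averages which are continuous in $(\phi,t)$.

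The proposition rests on the following estimate, which we prove at the end of the section. The oscillation over an empty interval is zero.

\begin{lemma}\label{lem:key}
There are $\eta\in(0,\delta_0]$ and $C$, depending only on $K$ and on the model, with the following property. Consider two solutions, two times $t,t'\in(t_0,t_0+\eta]$, and $\tau=\min(t,t')$. Assume that the oscillations of $I$ and $I'$ on $(t_0,\tau)$ are at most $\eta$. Let $\gamma$ be the lineage of a resident in $Z(t)$, and $\gamma'$ the lineage of a resident in $Z'(t')$. Assume that $|F_s|\le b$ on all paths for $s\le\tau$, and that
$$
F_\tau(\gamma)=b,\qquad F_\tau(\gamma')=0 .
$$
Then
$$
b\le C\rho,\qquad \rho:=|t-t'|\Big(|t-t'|+\osc_{(\tau,t)}I+\osc_{(\tau,t')}I'\Big).
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:res}]
Let $\cB$ be the set of $(\phi,t,x_1,x_2)$ such that $t$ is active and $x_1\ne x_2$ are residents at time $t$. Fix $(\phi^*,t^*,x_1^*,x_2^*)\in\cB$. Choose a continuity point $t_0\in(0,t^*)$ of $I^*$ such that
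$$
t^*-t_0<\min\big(\eta,\tfrac14|x_1^*-x_2^*|\big),\qquad I^*(t^{*-})-I^*(t_0)<\eta .
$$
On $\cB$ we have $I(t^-)=\kappa(x_1)$. So, for a small neighborhood $\cU$, the elements of $\cB\cap\cU$ satisfy $0<t-t_0<\eta$ and $\osc_{(t_0,t)}I<\eta$.

We now construct $\Psi\in\cS$, and reduce $\cU$, so that the following holds. If two elements of $\cB\cap\cU$ satisfy $\phi'=\phi+a\Psi$ with $a\ge0$, then Lemma \ref{lem:key} applies with some $b\ge ca$ to the lineages $\gamma$ of $x_2$ and $\gamma'$ of $x_1'$.

\medskip\noindent(i) [The direction $\Psi$ in (G2)] Let $r=|x_1^*-x_2^*|/3$. Take $\psi\in C_c^\infty(\R^d;[0,1])$ equal to $0$ on $B_r(x_1^*)$ and to $1$ on $B_r(x_2^*)$. Let $\Psi=\psi(x)\theta(I)$, with $\theta$ from Lemma \ref{lem:past}(iii). The two solutions coincide up to time $t_0$, so $F_s(\zeta)=a\int_{t_0}^s\psi(\zeta)\theta(I)\,d\sigma$ for every path $\zeta$. Since lineages are $1$-Lipschitz, $\psi(\gamma)\equiv1$ and $\psi(\gamma')\equiv0$. We can take $b=a\int_{t_0}^\tau\theta(I)\,d\sigma$.

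\medskip\noindent(ii) [The direction $\Psi$ in (G1)] Let $y_1^*\ne y_2^*$ be the ancestors of $x_1^*$ and $x_2^*$. Since $t^*$ is active, Lemma \ref{lem:past}(i) shows that $y_2^*$ is not in the compact set $\bigcup_{s\le t_0}Y^*(s)$. Take $\Psi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ near $y_2^*$, and to $0$ near this set and near $y_1^*$. For small $\cU$, upper semicontinuity and Lemma \ref{lem:past}(ii) give $I=I'$ on $(0,t_0)$ and $u'(0,\cdot)=u(0,\cdot)+a\Psi$. Hence $0\le(u'-u)(t_0,\cdot)\le a$. The paths $\gamma$ and $\gamma'$ are optimal on $[0,t_0]$ for $u$ and $u'$ respectively, with $\Psi(\gamma(0))=1$ and $\Psi(\gamma'(0))=0$. So $(u'-u)(t_0,\cdot)$ equals $a$ at $\gamma(t_0)$ and $0$ at $\gamma'(t_0)$. We can take $b=a$.

\medskip\noindent(iii) [Conclusion] Fix $\phi_0\in\cS$. Let $\Gamma$ be the set of $(t,a)$ such that $(\phi_0+a\Psi,t,x_1,x_2)\in\cB\cap\cU$ for some $x_1,x_2$. If $(t,a),(t',a')\in\Gamma$ and $t'\le t$, Lemma \ref{lem:key} gives, whatever the sign of $a-a'$,
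$$
|a-a'|\le C(t-t')\big(t-t'+\osc_{(t',t)}I\big),
$$
where $I$ corresponds to the parameter $a$. Hence $\Gamma$ is the graph, over some set $S$, of a Lipschitz function $\Lambda:\R\to\R$. For fixed $(t,a)$ the oscillation tends to $0$ as $t'\uparrow t$. So $\Lambda$ has zero derivative at every point of $S$ where it is differentiable and which is not isolated from the left in $S$. This covers a.e.\ point of $S$, and thus $\Lambda(S)$ is null. We conclude by localization with $V=\R\Psi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We have $A_t(\gamma)=0$ and $R(\gamma(t),I(t^-))=0$. Therefore
$$
A_\tau(\gamma)\ge-\int_\tau^tR(\gamma,I)\,d\sigma\ge-K\rho,
$$
and in the same way $A'_\tau(\gamma')\ge-K\rho$. By Lemma \ref{lem:stab}, $|J|\le Cb$ on $[t_0,\tau]$. By \eqref{om}, the last term of \eqref{id} at $s=\tau$ is then at most $C\eta b$ in absolute value, for both paths. Since $A_\tau(\gamma')\le0$, identity \eqref{id} for $\gamma'$ gives
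$$
\max(J(\tau),0)\le K(K\rho+C\eta b).
$$
Since $A'_\tau(\gamma)\le0$, identity \eqref{id} for $\gamma$ gives
$$
b\le K\rho+K\max(J(\tau),0)+C\eta b .
$$
Thus $b\le C\rho+C\eta b$, and we choose $\eta$ small.
\end{proof}

\section{Proof of Theorem \ref{th:1}}\label{sec:th1}

We work in the setting (G1). Let $(\cX_t,\cP_t)(y,q)$ be the solution of \eqref{char} which starts from $(y,q)$ at time $0$, and let
$$
(X,P)(t,y)=(\cX_t,\cP_t)(y,Du^0(y)).
$$
For $y\in Y(t)$ we have $X(t,y)\in Z(t)$ and $P(t,y)=0$. We call $y\in Y(t)$ \emph{degenerate} if $D_yP(t,y)$ is singular.

For $t\le T$, the flow and its derivatives of any order in $(y,q)$ are Lipschitz, locally uniformly in $(y,q)$, with respect to $t$ and with respect to $I$ for the distance
$$
\|I-I'\|_*=\sup_{s\le T}\Big|\int_0^s(I'-I)\,d\sigma\Big| .
$$
Indeed, the derivatives up to a given order solve a smooth system $\dot z=\mathcal F(z,I)$ and stay bounded. The integration by parts used in \eqref{id} bounds $\int_0^s[\mathcal F(z,I')-\mathcal F(z,I)]\,d\sigma$ by $C\|I-I'\|_*$, and Gronwall's lemma applies. On the other hand, Lemma \ref{lem:stab} gives
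\begin{equation}\label{feed}
\|I-I'\|_*\le C\|\phi-\phi'\|_{L^\infty}.
\end{equation}

\medskip\noindent(i) {\bf [For prevalent $\phi$, $Z(0)$ is one point, and there are never two invaders or two residents]}

Suppose that $x_1^*\ne x_2^*$ maximize $g+\phi^*$. Take $\Psi\in C_c^\infty$ equal to $0$ near $x_1^*$ and to $1$ near $x_2^*$. On a line parallel to $\Psi$, at most one $\phi$ is such that $g+\phi$ has maximum points near both $x_1^*$ and $x_2^*$. By localization, $Z(0)$ is one point for prevalent $\phi$.

To exclude two invaders, fix a rational $\ell$. Let $\cB$ be the set of $(\phi,t,x_1,x_2)$ such that $t>0$, $x_1\ne x_2$ belong to $Z(t)$, and $I(t^-)\le\ell<\min(\kappa(x_1),\kappa(x_2))$. Fix a point of $\cB$, marked by stars, with ancestors $y_1^*,y_2^*$. We claim that some ball around $y_2^*$ is disjoint from $\bigcup_{s<t}Y(s)$, for all nearby elements of $\cB$. Note that $\kappa\le\ell$ on $Z(s)$ for $s<t$. So, if the claim failed, we would find in the limit $s\le t^*$ with $y_2^*\in Y^*(s)$ and $\kappa(X^*(s,y_2^*))\le\ell$. The case $s=t^*$ contradicts $\kappa(x_2^*)>\ell$. The case $s<t^*$ contradicts Lemma \ref{lem:past}(i).

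Take $\Psi\ge0$ smooth and supported in this ball, equal to $1$ near $y_2^*$ and to $0$ near $y_1^*$. Suppose that two nearby elements of $\cB$ satisfy $\phi'=\phi+a\Psi$ with $a>0$. By Lemma \ref{lem:past}(ii), $I=I'$ up to time $\min(t,t')$. If $t\le t'$, the lineage of $x_2$ gives $u'(t,x_2)\ge a$, which is impossible. If $t'<t$, the lineage of $x_1'$ gives $x_1'\in Z(t')$, so $\kappa(x_1')\le\ell$, which is also impossible. Hence each line parallel to $\Psi$ contains at most one such $\phi$, and localization applies.

Finally, suppose that $x_1\ne x_2$ are residents at a time $t$ which is not active. Let $(t_1,t)$ be the largest interval ending at $t$ on which $I$ is constant. By Lemma \ref{lem:level}(ii), $x_1,x_2\in Z(t_1)$. Then either $t_1=0$, or both are invaders at $t_1$, or $t_1$ is active and both are residents at $t_1$. With Proposition \ref{prop:res}, this proves (i).

\medskip\noindent(ii) {\bf [Consequences of optimality]} For every $\phi$ and every $y\in Y(t)$ we prove that
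\begin{gather}
D_yX(t,y)\ \text{ and }\ D_q\cP_t(y,Du^0(y))\ \text{ are invertible},\label{inv}\\
D_yP\,\xi=0\quad\Longrightarrow\quad D_yX\,\xi\cdot D_y^2P[\xi,\xi]=0.\label{cubic}
\end{gather}
Let $A(z,q)=u^0(z)+W_{0,t}(\gamma)$, where $\gamma$ is the characteristic issued from $(z,q)$. Then $A=0$ at $(y,Du^0(y))$, and the first variation formula reads
\begin{equation}\label{dA}
dA=(Du^0(z)-q)\cdot dz+\cP_t\cdot d\cX_t .
\end{equation}
If we translate $\gamma$ by a small constant vector $h$, its value changes by $h\cdot(Du^0(z)-q+\cP_t)+O(|h|^2)$ and remains nonpositive. Optimizing in $h$, we get near $(y,Du^0(y))$
\begin{equation}\label{quad}
A(z,q)\le-c\,\big|Du^0(z)-q+\cP_t(z,q)\big|^2 .
\end{equation}

Take first $z=y+\sigma\xi$ and $q=Du^0(z)$, so that $dA/d\sigma=P\cdot D_yX\,\xi$. If $D_yX\,\xi=0$ at $y$, then $A=O(|\sigma|^3)$, and \eqref{quad} gives $D_yP\,\xi=0$. Since the flow is a diffeomorphism, $\xi=0$. If $D_yP\,\xi=0$ at $y$, then $A=\frac{\sigma^3}{6}D_yX\,\xi\cdot D_y^2P[\xi,\xi]+O(\sigma^4)$, and $A\le0$ gives \eqref{cubic}.

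Take next $z=y$ and $q=Du^0(y)+\sigma\zeta$, with $D_q\cP_t\,\zeta=0$. Then $\cP_t=O(\sigma^2)$, and $A=O(|\sigma|^3)$ by \eqref{dA}. So \eqref{quad} gives $\zeta=0$. This proves \eqref{inv}.

\medskip\noindent(iii) {\bf [For prevalent $\phi$, no ancestor is degenerate]} Let $\cB$ be the set of $(\phi,t,y,\xi)$ with $t\le T$, $y\in Y(t)$, $\xi\in S^{d-1}$ and $D_yP\,\xi=0$. By \eqref{cubic}, the quantity
$$
G=\big(P,\ D_yP\,\xi,\ D_yX\,\xi\cdot D_y^2P[\xi,\xi]\big)\in\R^{2d+1}
$$
vanishes on $\cB$. We view it as a function $G(I,t,y,\xi,j)$, evaluated at the jet
$$
j=j_yu^0=(Du^0,D^2u^0,D^3u^0)(y)=:(q,Q,\Sigma).
$$
Both $G$ and $D_jG$ are locally Lipschitz in all the variables, with the distance $\|\cdot\|_*$ for $I$.

Fix a point of $\cB$, marked by stars. At this point $D_jG$ is block triangular, with diagonal blocks
$$
q\mapsto D_q\cP_t\,q,\qquad Q\mapsto D_q\cP_t\,Q\xi,\qquad\Sigma\mapsto D_yX\,\xi\cdot D_q\cP_t\,\Sigma[\xi,\xi].
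$$
They are onto by \eqref{inv}. So there is a space $V_0$ of polynomials of degree at most $3$, vanishing at $y^*$, such that $a\mapsto D_jG\,(j_{y^*}a)$ is an isomorphism from $V_0$ to $\R^{2d+1}$. We norm $V_0$ so that it is an isometry. Let $\chi_r$ be a smooth cut-off with values in $[0,1]$, supported in $B_{2r}(y^*)$ and equal to $1$ on $B_r(y^*)$, and let $V=\chi_rV_0$.

Consider two elements of $\cB\cap\cU$ with $\phi'=\phi+\chi_ra$, where $\cU$ is small depending on $r$. Since $a(y^*)=0$, \eqref{feed} gives $\|I-I'\|_*\le Cr|a|$. By continuity of $D_jG$, and since $G$ vanishes at both elements,
\begin{align*}
\tfrac12|a|&\le\big|G(I,t,y,\xi,j_y(g+\phi'))-G(I,t,y,\xi,j_y(g+\phi))\big|\\
&=\big|G(I,t,y,\xi,j_y(g+\phi'))-G(I',t',y',\xi',j_{y'}(g+\phi'))\big|\\
&\le Cr|a|+C\big(|t-t'|+|y-y'|+|\xi-\xi'|\big).
\end{align*}
Here $C$ does not depend on $r$, because $\phi'$ stays in a fixed $C^4$ neighborhood of $\phi^*$. We fix $r$ with $Cr\le1/4$. On each translate of $V$, the projection of $\cB\cap\cU$ is then a Lipschitz image of a subset of $\R\times\R^d\times S^{d-1}$. This manifold has dimension $2d$, while $\dim V=2d+1$. So the image is null, and localization applies.

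\medskip\noindent(iv) {\bf [The set $\mathcal O_T$]} Let $\mathcal O_T$ be the set of $\phi$ such that $Z(0)$ is one point and, for every $t\in[0,T]$, no point of $Y(t)$ is degenerate, $Z(t)$ has at most two points, and $\kappa$ is injective on $Z(t)$. By (i) and (iii) it is prevalent, hence dense.

To see that it is open, let $\phi_k\to\phi$ with $\phi_k\notin\mathcal O_T$. Along a subsequence the same condition fails, at times $t_k\to t$, and the ancestors involved converge to points of $Y(t)$. Moreover $P_k(t_k,\cdot)\to P(t,\cdot)$ in $C^1_{\rm loc}$. If no two of these ancestors merge, the same condition fails for $\phi$. If two of them merge, their limit is degenerate, since they are distinct zeros of $P_k(t_k,\cdot)$. In both cases $\phi\notin\mathcal O_T$.

\medskip\noindent(v) {\bf [Conclusion]} Let $\phi\in\mathcal O_T$ and $t^*\in[0,T]$. By the implicit function theorem, for $t$ near $t^*$, the map $P(t,\cdot)$ has a unique zero $y_i(t)$ near each point of $Y(t^*)$, and $y_i$ is continuous. By upper semicontinuity, $Y(t)$ consists of some of these zeros.

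Suppose that $Z(t^*)=\{x_1,x_2\}$ with $\kappa(x_1)<\kappa(x_2)$. By Lemma \ref{lem:level}(i) and the monotonicity of $I$, we have $\kappa\le\kappa(x_1)$ on $Z(t)$ for $t<t^*$, and $\kappa\ge\kappa(x_2)$ on $Z(t)$ for $t>t^*$. Thus $Y(t)=\{y_1(t)\}$ just before $t^*$, and $Y(t)=\{y_2(t)\}$ just after.

By compactness, $Z(t)$ has two points at only finitely many times $T_1<\dots<T_{N-1}$ of $(0,T)$. On each $[T_{j-1},T_j]$ we obtain a continuous curve $y(t)\in Y(t)$, and we set $\ox_j(t)=X(t,y(t))$. We have $I=\kappa(\ox_j)$ at the continuity points of $I$, hence on all of $(T_{j-1},T_j)$ by monotonicity. This proves assertions (i) and (iii) of the theorem.

If $\kappa(\ox_j)$ is $C^k$ on $[T_{j-1},T_j]$, then $(X,P)$ is $C^{k+1}$ on $[T_{j-1},T_j]\times\R^d$. Hence $y$ and $\ox_j$ are $C^{k+1}$. By induction they are smooth.

Let $t\in(T_{j-1},T_j)$ and $(s,x)\to(t,\ox_j(t))$. An optimal path for $u(s,x)$ is a characteristic issued from some $(z,Du^0(z))$. Its final momentum tends to $0$ by \eqref{sc}, so $z\to y(t)$. Since $X(s,z)=x$, \eqref{inv} shows that $z$ is a smooth function of $(s,x)$. Therefore $u$ is a smooth solution of the equation in \eqref{HJ} near $(t,\ox_j(t))$, with $D_xu(s,x)=P(s,z)$, and
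$$
D_x^2u(t,\ox_j(t))=D_yP\,(D_yX)^{-1}(t,y(t)).
$$
The right-hand side is continuous and invertible on $[T_{j-1},T_j]$, and the left-hand side is nonpositive. So this matrix is uniformly negative definite. We differentiate $D_xu(t,\ox_j(t))=0$ and use $DH(0)=0$ to obtain \eqref{can}.\qed

\section{Proof of Theorem \ref{th:2}}\label{sec:th2}

We work in the setting (G2).

\medskip\noindent(i) {\bf [A single dominant trait]} We first check that, for prevalent $\phi$, distinct critical points of $\kappa$ have distinct values. Near a triple $(\phi^*,x_1^*,x_2^*)$ which violates this, take $\psi\in C_c^\infty(\R^d)$ equal to $0$ near $x_1^*$ and to $1$ near $x_2^*$. Consider a line $R+a\psi$. If a violation occurs for the parameter $a$ near $(x_1^*,x_2^*)$, then $-a$ is a critical value of the smooth function $(x_1,x_2)\mapsto R(x_2,\kappa(x_1))$, where $\kappa$ corresponds to $a=0$. We conclude by Sard's theorem and localization.

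By Lemma \ref{lem:level}(ii), two residents at a time which is not active would be such a pair of critical points. With Proposition \ref{prop:res}, we see that for prevalent $\phi$ there are never two residents. At a continuity point of $I$, all the points of $Z(t)$ are residents. Together with upper semicontinuity, this proves assertion (i).

Except for countably many, the times which are not active are interior to an interval where $I$ is constant. There, Lemma \ref{lem:level}(ii) gives the first alternative of assertion (ii). It remains to study the active times.

\medskip\noindent(ii) {\bf [Nondegeneracy at almost every active time]} Let $\cB$ be the Borel set of $(\phi,t)$ such that $t$ is an active continuity point of $I$ and $Z(t)$ is one point. Fix $(\phi^*,t^*)\in\cB$, with $Z^*(t^*)=\{x^*\}$, and let $r\in(0,\delta_0)$ be small. Choose a continuity point $t_0\in(0,t^*)$ of $I^*$ and a neighborhood $\cU$ such that, for $(\phi,t)\in\cU$,
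$$
0<t-t_0<r/2,\qquad Z(s)\subset B_{r/2}(x^*)\quad\text{for }s\in[t_0,t].
$$
The lineages of these points stay in $B_r(x^*)$ after $t_0$. We also require Lemma \ref{lem:past}(iii) to hold on $\cU$, and $\phi$ to stay in a fixed $C^3$ neighborhood of $\phi^*$.

For $(\phi,t)\in\cB\cap\cU$, let $f=u(t_0,\cdot)$, let $Z(t)=\{\ox\}$, and let $\oy$ be the position at time $t_0$ of the lineage of $\ox$. By semiconvexity and \eqref{touch}, $f$ is differentiable at $\oy$, with $Df(\oy)=p(t_0)$. We now write $(\cX_s,\cP_s)(y,q)$ for the flow of \eqref{char} from $t_0$ to $s$. If $f$ is twice differentiable at $\oy$, we set, at the point $(\oy,Df(\oy))$,
$$
\mathsf X=D_y\cX_t+D_q\cX_t\,D^2f(\oy),\qquad\mathsf P=D_y\cP_t+D_q\cP_t\,D^2f(\oy).
$$
We call $(\phi,t)$ \emph{regular} if $D^2f(\oy)$ exists and $\mathsf P$ is invertible. This is a Borel condition, since it is expressed by limits of difference quotients. Let
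$$
V=\big\{\theta(I)\chi(x)\,a\cdot(x-x^*)\ \big|\ a\in\R^d\big\},
$$
where $\chi\in C_c^\infty(\R^d)$ equals $1$ on $B_2(x^*)$. We fix $t$ and a translate of $V$, parametrized by $a$. We prove that the set of $a$ for which $(\phi,t)\in\cB\cap\cU$ is not regular is null.

The function $f$ does not depend on $a$. Let $a$ and $a'$ give two elements of $\cB\cap\cU$, and let $\Theta=\int_{t_0}^t\theta(I)\,d\sigma\ge c$. By Lemma \ref{lem:stab}, $|J|\le Cr\Theta|a-a'|$ on $[t_0,t]$. Consider the characteristics of the two solutions issued from the same point $(\oy',Df(\oy'))$ at time $t_0$. Their momenta are $O(r)$, so they stay in $B_2(x^*)$. We integrate \eqref{char} and treat the change of $I$ by parts, as in \eqref{id}. This gives
$$
p'(s)-p(s)=(a'-a)\int_{t_0}^s\theta(I)\,d\sigma+O\big(\sup|J|\big)+O\big(r^2\sup|p'-p|\big),
$$
with constants independent of $r$. For small $r$ we deduce $|p'(t)-p(t)|\ge\frac12\Theta|a-a'|$. Since $p'(t)=0$ and $\cP_t(\oy,Df(\oy))=0$, it follows that
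\begin{equation}\label{lipa}
|a-a'|\le C\,\big|\cP_t(\oy',Df(\oy'))-\cP_t(\oy,Df(\oy))\big|,
\end{equation}
where $\cP_t$ corresponds to the parameter $a$.

Let $S$ be the set of all the points $\oy$ obtained as $a$ varies. By semiconvexity and \eqref{touch},
$$
|f(\oy+h)-f(\oy)-Df(\oy)\cdot h|\le C|h|^2\qquad\text{for }\oy\in S,\ h\in\R^d .
$$
Hence $Df$ is Lipschitz on $S$. By \eqref{lipa}, $a=\Lambda(\oy)$ for some Lipschitz map $\Lambda:\R^d\to\R^d$. Almost every $\oy\in S$ is a point of outer density one of $S$ at which $D\Lambda$ and $D^2f$ exist. At such a point \eqref{lipa} gives $|D\Lambda\,\xi|\le C|\mathsf P\xi|$ for all $\xi$, so $\det D\Lambda=0$ if $\mathsf P$ is singular. The image under $\Lambda$ of a null set is null, and so is the image of $\{\det D\Lambda=0\}$ by the area formula. This proves the claim.

By Fubini's theorem, the set of $\phi$ for which $(\phi,t)\in\cB\cap\cU$ is not regular for a set of times of positive measure is null on each translate of $V$. It is therefore shy. We cover $\cB$ by countably many sets $\cU$. For prevalent $\phi$, almost every active time is then regular, for some choice of $t_0$.

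\medskip\noindent(iii) {\bf [The canonical equation at a regular time]} Let $(\phi,t)$ be regular. Consider points $(s,x)\to(t,\ox)$ such that either $s=t$ or $x\in Z(s)$. Lemma \ref{lem:opt} gives a characteristic on $[t_0,s]$ from some $(y,Df(y))$ to $(x,p)$, where $p$ is a subgradient of $u(s,\cdot)$ at $x$. By \eqref{sc}, $p\to0$, and hence $y\to\oy$. Since $I$ is continuous at $t$ and $DH(0)=0$,
\begin{equation}\label{lin}
\begin{aligned}
x-\ox&=\mathsf X(y-\oy)+o\big(|y-\oy|+|s-t|\big),\\
p&=\mathsf P(y-\oy)+(s-t)D_xR(\ox,I(t))+o\big(|y-\oy|+|s-t|\big).
\end{aligned}
\end{equation}

Take first $s=t$. By \eqref{sc}, $|y-\oy|\le C|p|\le C|x-\ox|$. So $x-\ox=\mathsf X(y-\oy)+o(|x-\ox|)$ for all $x$ near $\ox$, and $\mathsf X$ is onto. Hence $p=\mathsf P\mathsf X^{-1}(x-\ox)+o(|x-\ox|)$. Thus $u(t,\cdot)$ is twice differentiable at $\ox$, with Hessian $\mathsf P\mathsf X^{-1}$. This matrix is nonpositive and invertible, so it is negative definite.

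Take next $x=\ox(s)$, so that $p=0$. Then \eqref{lin} gives
$$
\ox(s)-\ox(t)=-(s-t)\,\mathsf X\mathsf P^{-1}D_xR(\ox(t),I(t))+o(|s-t|),
$$
which is \eqref{can}.\qed

\section{Proof of Theorem \ref{th:3}}\label{sec:th3}

We use the following results from \cite{BMP} for (M1) and (M2), and from \cite{M} for (M3). Along subsequences, $I_\e$ converges a.e.\ to a function $I$ of locally bounded variation, and $\e\log n_\e$ converges locally uniformly to a continuous function $u$ with $u(0,\cdot)=u^0$ and $\max u(t,\cdot)=0$. Moreover $n_\e$ converges to a measure $n$ such that, for a.e.\ $t$, $n(t,\cdot)$ has mass $I(t)$ and is supported in $\{u(t,\cdot)=0\}$. By Proposition \ref{prop:wp} and Theorems \ref{th:1} and \ref{th:2}, it suffices to show that $u$ equals the right-hand side $U$ of \eqref{var}.

For (M1) and (M2), $u$ is a viscosity solution which is locally Lipschitz for $t>0$. When $I$ has bounded variation, such a solution is given by the variational formula \cite[Theorem 2]{CL}. We apply this from a time $t_0>0$ and let $t_0\to0$.

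For (M3), $I$ is nondecreasing, and $u$ is the smallest function which satisfies \eqref{log}, the initial condition, and
\begin{equation}\label{super}
\p_tu\ge H(D_xu)+R(x,I(t^+))
\end{equation}
in the viscosity sense \cite[Theorem 1.1]{M}. Since $H=L^*$ is even, \eqref{super} is equivalent to the family of linear inequalities
$$
\p_tu+v\cdot D_xu\ge R(x,I(t^+))-L(v),\qquad v\in\R^d .
$$
For a continuous function, these say that $u(t,\gamma(t))\ge u(s,\gamma(s))+W_{s,t}(\gamma)$ along every affine path. By \eqref{dpp}, $U$ has this property. It also satisfies \eqref{log}, so $u\le U$. Conversely, this property and \eqref{log} give $u(t,\gamma(t))\ge u^0(\gamma(0))+W_{0,t}(\gamma)$ for every piecewise affine path with finitely many jumps. By approximation the same holds for every path, and so $u\ge U$.\qed

\section{An example with infinitely many jumps, and the persistence of jumps}\label{sec:example}

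We first show that Theorem \ref{th:1} fails for some smooth data. Consider (M1) or (M2) with $d=1$. Let $R$ be even in $x$, with $D\kappa(1)\ne0$. Let $u^0$ be smooth and even, with exactly two maximum points $\pm1$, both nondegenerate. By symmetry and the implicit function theorem, on a short interval $[0,T]$ we have
$$
Y(t)=\{\pm y(t)\},\qquad Z(t)=\{\pm\ox(t)\},
$$
where $y$ and $\ox$ are continuous and close to $1$. The function $y$ is injective. Otherwise Lemmas \ref{lem:past}(i) and \ref{lem:level}(ii) would give a time at which $D\kappa(\ox(t))=0$.

Let $E_+$ and $E_-$ be any closed sets whose union is $[0,T]$. Choose $\psi\in C_c^\infty(\R)$, with $\psi\ge0$, such that $\psi(\pm y(t))=0$ if and only if $t\in E_\pm$. Replace $u^0$ by $u^0-\psi$ in \eqref{var} and keep the same $I$. The paths of value zero are exactly the former ones which start at a zero of $\psi$, and there is at least one for each $t\le T$. So we obtain the solution for the new datum on $[0,T]$, and
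$$
\pm\ox(t)\in Z(t)\quad\Longleftrightarrow\quad t\in E_\pm .
$$
Thus the set $E_+\cap E_-$ of times with two dominant traits can be any closed subset of $[0,T]$. With alternating intervals which accumulate at one time, the dominant trait jumps infinitely often.

We finally show that jumps cannot be removed by perturbation. We always have $I(t)\to\sup\kappa$ as $t\to\infty$. Indeed $I\le\sup\kappa$ by Lemma \ref{lem:level}, and a smaller limit would give $u(t,x)\to+\infty$ for some $x$ by \eqref{dpp}. Suppose that $Z(0)$ lies in a bounded open set $\Omega$ such that
$$
\max_{\p\Omega}\kappa<\min_{Z(0)}\kappa,\qquad\sup_\Omega\kappa<\sup_{\R^d}\kappa .
$$
By Lemma \ref{lem:level}, $Z(t)$ never meets $\p\Omega$, and it lies outside $\Omega$ for large $t$. The dominant trait must therefore jump, and these conditions are stable under small perturbations of $u^0$ and $R$.

\end{document}
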